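# Congruences of convex semilattices and the complexity of their word problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convex semilattices are the algebras of combined probabilistic and nondeterministic choice. We describe the full congruence lattice of every free convex semilattice in terms of families of convex cones. Using this description, we prove that the uniform word problem for convex semilattices is decidable and PSPACE-complete. We also characterise the subdirectly irreducible convex semilattices and show that there are exactly ten varieties of convex semilattices.

## 1. Introduction

A *convex semilattice* is a convex algebra, with operations $+_t$ for $0<t<1$, together with a semilattice operation $\oplus$ satisfying
$$(x\oplus y)+_t z=(x+_t z)\oplus(y+_t z).$$
Let $\Delta$ be the simplex of finitely supported probability distributions on a set $A$. The free convex semilattice $\mathcal CA$ consists of the nonempty polytopes in $\Delta$, with $P+_tQ=tP+(1-t)Q$ and $P\oplus Q=\operatorname{co}(P\cup Q)$ [BSV].

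### Previous results

Sokolova and Woracek described the congruences of finitely generated free convex algebras [SW15]. They later showed that cancellative convex semilattices embed in Riesz spaces, and proposed the study of general congruences [SW25].

The strongest result so far is due to Woracek [W], who classifies the kernels of homomorphisms $\mathcal CA\to\mathbb R^\Omega$ by certain closed subsets of $\mathbb R^A$. He writes that "an explicit description of the full congruence lattice of $\mathcal CA$ is not known and currently seems out of reach". Both [SW25] and [W] concern cancellative algebras, as does the related theory of prime congruences of tropical polynomial semirings [JM].

The description of $\mathcal CA$ decides the equational theory. To my knowledge, decidability in the presence of defining relations was not known. When all $+_t$ coincide one obtains the meet-distributive bisemilattices, of which there are five varieties [MR].

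### New results

Throughout, $A$ is any set with $|A|\ge2$. The letters $S,S'$ denote nonempty finite subsets of $A$, and $X$ denotes a nonempty finite subset of $\Delta$. For a congruence $\theta$ of $\mathcal CA$ and $p\in\Delta$, write
$$p\le_\theta X\quad\text{if}\quad \operatorname{co}(X\cup\{p\})\mathrel\theta\operatorname{co}X .$$
This relation determines $\theta$: two polytopes are congruent exactly when each vertex of either lies below the vertex set of the other.

Let $V$ be the space of finitely supported real functions on $A$ with sum $0$. Put
$$M_S=\{x\in V: x_a\ge0\text{ for all }a\notin S\},\qquad S\vee v=S\cup\operatorname{supp}v .$$
Thus $M_S$ is the tangent cone of $\Delta$ at any point with support $S$.

A *cone* is a set closed under addition and under multiplication by strictly positive scalars. It may be empty, it may omit $0$, and it need not be topologically closed. For a cone $K\subseteq M_S$ and $v\in M_S$, define
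$$T_vK=\{x\in V: v+\varepsilon x\in K\text{ for all small }\varepsilon>0\}\subseteq M_{S\vee v},$$
$$N_vK=\{x\in V: x+\varepsilon v\in K\text{ for all small }\varepsilon>0\}\subseteq M_S .$$

**Definition.** A *cone system* $\mathcal K$ assigns to each $S$ a family $\mathcal K_S$ of cones in $M_S$ such that:

- **(K1)** $\mathcal K_S$ contains $\emptyset$ and $M_S$, and is closed under intersections and directed unions.
- **(K2)** If $S\subseteq S'$ and $K\in\mathcal K_{S'}$, then $K\cap M_S\in\mathcal K_S$.
- **(K3)** If $K\in\mathcal K_S$ and $v\in M_S$, then $T_vK\in\mathcal K_{S\vee v}$ and $N_vK\in\mathcal K_S$.

**Theorem A.** *The formula*
$$p\le_\theta X\iff \forall z\in X\cup\{p\}\ \ \forall K\in\mathcal K_{\operatorname{supp}z}:\ \big(X-z\subseteq K\Rightarrow p-z\in K\big)\tag{1}$$
*defines an order anti-isomorphism from the cone systems onto the congruence lattice of $\mathcal CA$.*

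**Theorem B.** *The algebra $\mathcal CA/\theta$ is subdirectly irreducible if and only if $\theta$ is the congruence $\theta_K$ of a single cone $K$ of one of the three types listed in Section 4.*

The *uniform word problem* asks whether finitely many equations between terms over a finite set of generators imply a further such equation. Probabilities are rational and written in binary. Equivalently, this is the decision problem for the quasi-equational theory.

**Theorem C.** *The uniform word problem for convex semilattices is PSPACE-complete. For a fixed number of generators, with polytopes given by lists of points, it is solvable in polynomial time.*

**Theorem D.** *There are exactly ten varieties of convex semilattices, and they form a distributive lattice.*

Section 7 gives generators and the equational theory of each variety. By contrast, the variety generated by the min-plus semiring has continuum many subvarieties [ZG].

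## 2. Closed sets and localisation

Let $M$ be $\Delta$ or some $M_S$. A *chart* of $M$ is a map $g:\Delta\to M$ of the form $g(x)=v+tx$, with $t>0$ and $v$ finitely supported.

The charts of $\Delta$ are the identity and the maps $x\mapsto x+_ty$. The charts of $M_S$ are the maps with $\sum_a v_a=-t$ and $v_a\ge0$ for $a\notin S$. In particular, $x\mapsto x-z+u$ is a chart of $M_S$ whenever $z\in\Delta$, $\operatorname{supp}z\subseteq S$ and $u\in M_S$. Every chart of $M_S$ satisfies
$$\operatorname{supp}x\subseteq S\vee g(x).\tag{2}$$

For a convex set $C\subseteq M$, always considered together with its ambient set $M$, define
$$P\mathrel{\theta_C}Q\quad\text{if}\quad\big(gP\subseteq C\iff gQ\subseteq C\big)\text{ for every chart }g\text{ of }M.$$
This is the usual construction of a syntactic congruence. It is compatible with $\oplus$ because $C$ is convex. It is compatible with $+_t$ because $x\mapsto g(x+_ty)$ is again a chart.

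Call $C$ *$\theta$-closed* if $\theta\subseteq\theta_C$. When $\theta$ is understood, "closed" has this meaning.

For convex $C\subseteq M$ and $y\in M$, define the cone $T_yC$ by the same formula as above. Its ambient cone $T_yM$ is $M_{\operatorname{supp}y}$ if $M=\Delta$, and $M_{S\vee y}$ if $M=M_S$.

For a cone $K\subseteq M_S$ we shall repeatedly use the following immediate facts.

- $T_vK=\{x:x+tv\in K\text{ for all large }t\}$, and this cone is invariant under translation by $\mathbb Rv$.
- $0\in T_vK$ if and only if $v\in K$. In that case $K\subseteq T_vK$.
- If $K$ is invariant under a subspace, then so are $T_vK$ and $N_vK$.
- $K^\sharp:=\{x\in M_S:x+K\subseteq K\}$ is a cone containing $K\cup\{0\}$.

**Lemma 2.1.** *Let $\theta$ be a congruence.*

1. *The set $\{x\in\Delta:x\le_\theta X\}$ is closed.*
2. *Closedness is preserved by intersections, directed unions, restriction from $M_{S'}$ to $M_S\subseteq M_{S'}$, and the operations $T_y$, $N_v$ and $\sharp$.*

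*Proof.* (1) A polytope lies in this set exactly when its class is below that of $\operatorname{co}X$ in $\mathcal CA/\theta$. The set is therefore convex. It is closed because $P\mathrel\theta Q$ implies $gP\mathrel\theta gQ$ for every chart $g$ of $\Delta$.

(2) The first three assertions follow from the definition and the fact that a polytope has finitely many vertices.

If $g$ is a chart of $T_yM$, then $y+\varepsilon g$ is a chart of $M$ for small $\varepsilon$. Moreover, $gP\subseteq T_yC$ holds exactly when $(y+\varepsilon g)P\subseteq C$ for all small $\varepsilon$. This proves the assertion for $T_y$. For $N_v$ use the charts $g+\varepsilon v$. For $\sharp$ use the charts $g+k$ with $k\in K$. ∎

Call $y\in M$ an *exit point of $C$ in direction $w$* if $y-\varepsilon w\in C$ and $y+\varepsilon w\in M\setminus C$ for all small $\varepsilon>0$. The point $y$ need not belong to $C$.

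**Lemma 2.2.** *Let $y$ be an exit point of the convex set $C$ in direction $w$. Then $\pm w\in T_yM$, $-w\in T_yC$, $w\notin T_yC$, and*
$$c-y-sw\in T_yC\qquad(c\in C,\ s>0).$$
*If $C$ is a cone, then $N_{-w}T_yC$ is $\mathbb Ry$-invariant, contains $C\cup\{0,-w\}$, and omits $w$.*

*Proof.* The first three assertions follow from the definition. For small $\varepsilon$,
$$y+\varepsilon(c-y-sw)=\varepsilon c+(1-\varepsilon)\Big(y-\frac{\varepsilon s}{1-\varepsilon}w\Big)\in C .$$
If $C$ is a cone, then $T_yC$ is $\mathbb Ry$-invariant and so contains every $c-sw$. The last assertion follows. ∎

**Lemma 2.3 (localisation).** *Let $C\subseteq\Delta$ be convex, $X\subseteq C$ and $p\in\Delta\setminus C$. At least one of the following holds.*

- (a) *Some cone of the form $T_pC$ or $N_wT_yC\cap M_{\operatorname{supp}p}$, where $\operatorname{supp}y\supseteq\operatorname{supp}p$, contains $X-p$ and omits $0$.*
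- (b) *Some $q\in X$ satisfies $C\cap[q,p]=\{q\}$. Then $T_qC$ contains $X-q$ and omits $p-q$.*

*Proof.* If $[q,p)\subseteq C$ for all $q\in X$, then $T_pC$ satisfies (a). Otherwise, for some $q\in X$, the interval $C\cap[q,p]$ has endpoints $q$ and $y\ne p$. If $y=q$, then (b) holds.

If $y\ne q$, put $w=p-q$. Then $y=p-\delta w$ with $0<\delta<1$, and $y$ is an exit point in direction $w$. For $c\in C$ and $0<\varepsilon<\delta$, Lemma 2.2 gives
$$c-p+\varepsilon w=c-y-(\delta-\varepsilon)w\in T_yC .$$
So $N_wT_yC$ contains $C-p$. It omits $0$ because $w\notin T_yC$. ∎

## 3. The congruence lattice

*Proof of Theorem A.* Let $\mathcal K(\theta)$ consist of the $\theta$-closed cones. By Lemma 2.1 it is a cone system.

Formula (1) holds for $\theta$ and $\mathcal K(\theta)$. For the forward implication use the charts $x\mapsto x-z$. For the reverse implication apply Lemma 2.3 to $C=\{x:x\le_\theta X\}$.

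Both $\theta\mapsto\mathcal K(\theta)$ and formula (1) reverse inclusions. It remains to show that every cone system $\mathcal K$ has the form $\mathcal K(\theta)$.

Let $\mathcal F$ be the family of convex sets $C\subseteq\Delta$ such that $T_yC\in\mathcal K_{\operatorname{supp}y}$ for all $y\in\Delta$. For any convex $C\subseteq M$ and any chart $g$ of $M$,
$$T_y(g^{-1}C)=T_{g(y)}C\cap M_{\operatorname{supp}y}.$$
By (2), (K2) and (K3), the family $\mathcal F$ therefore contains all chart preimages of members of $\mathcal F$ and of members of $\mathcal K$.

Put $\theta=\bigcap_{C\in\mathcal F}\theta_C$. Two polytopes are then congruent exactly when they lie in the same members of $\mathcal F$. In particular, $\mathcal K\subseteq\mathcal K(\theta)$.

Conversely, let $E\subseteq M_S$ be a nonempty $\theta$-closed cone. Write $\widehat U$ for the least member of $\mathcal K_S$ containing $U$. By (K1), $\widehat E$ is the union of the sets $\widehat U$ with $U\subseteq E$ finite and nonempty. We must show that $\widehat E=E$.

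Fix $z\in\Delta$ with support $S$. Rescaling $U$ does not change $\widehat U$, so we may assume $z+U\subseteq\Delta$. Since $E$ is closed, we have:

> $(*)$ If $U\subseteq E$ is finite and nonempty, $w\notin E$, and $z+(U\cup\{w\})\subseteq\Delta$, then some $C\in\mathcal F$ contains $z+U$ and omits $z+w$.

**Step 1: if $0\notin E$, then $0\notin\widehat E$.** By $(*)$, choose $C\in\mathcal F$ containing $z+(U\cup\frac12U)$ and omitting $z$. Apply Lemma 2.3 with $X=z+U$ and $p=z$. The midpoints exclude (b), and (a) gives $0\notin\widehat U$.

**Step 2: if $0\in E$, then $\widehat E=E$.** Let $w\in M_S\setminus E$, and assume $0\in U$. For each $\eta>0$ with $z+2\eta w\in\Delta$, choose $C\in\mathcal F$ containing $z+U$ and omitting $z+\eta w$. The interval $C\cap(z+\mathbb R_{\ge0}w)$ ends at a point $y=z+\delta w$ with $0\le\delta\le\eta$.

If $\delta=0$ for some $\eta$, then $T_zC$ contains $U$ and omits $w$.

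Otherwise each such $y$ is an exit point with support $S\vee w$. By Lemma 2.2, the cone $T_yC\in\mathcal K_{S\vee w}$ omits $w$ and contains $U-sw$ for all $s>\eta$. Let $K$ be the least member of $\mathcal K_{S\vee w}$ containing $\bigcup_{s>0}(U-sw)$. Every finite subset of this union lies in one of the cones $T_yC$, so (K1) gives $w\notin K$. Now $N_{-w}K\cap M_S$ contains $U$ and omits $w$.

In both cases $w\notin\widehat U$.

**Step 3: the general case.** Let $w\in M_S\setminus E$. By Step 2, $E^\sharp\in\mathcal K_S$. Hence $w\notin E^\sharp$ implies $w\notin\widehat E$.

Suppose $w\in E^\sharp$. Then the closed cone $T_wE$ contains $E+\mathbb Rw$ and omits $0$. By Step 1, some $K\in\mathcal K_{S\vee w}$ has the same two properties. Since $0\notin K$, we can choose $w'\in\{w,-w\}\setminus K$. Then $T_{w'}K$ contains $E$ and is disjoint from $\mathbb Rw$. Restricting it to $M_S$ shows that $w\notin\widehat E$. ∎

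**Corollary 3.1.** *Let $z,z+w\in\Delta$ both have support $S$. Then $z+w\not\le_\theta\{z\}$ if and only if some closed cone in $M_S$ contains $0$ and omits $w$.*

*Proof.* The only other obstruction allowed by (1) is a closed cone $K$ containing $-w$ and omitting $0$. In that case $N_{-w}K$ contains $0$ and omits $w$. ∎

**Example 3.2.** The algebra $\mathcal C2$ has exactly $33$ congruences. The ambient cones are $\mathbb R$, $\mathbb R_{\ge0}$ and $\mathbb R_{\le0}$. By (K3), the family $\mathcal K_A$ contains an open ray exactly when it contains the same ray with $0$ added. So $\mathcal K_A$ is specified by which of $\{0\}$, the positive rays and the negative rays it contains. By (K1) there are seven possibilities:
$$\text{none},\quad 0,\quad +,\quad -,\quad 0+,\quad 0-,\quad 0+-.$$
Each half-line has two optional cones, subject only to (K2). The total is $16+4+4+4+2+2+1=33$.

**Example 3.3.** Let $|A|=3$. Let $\Xi$ consist of $\{0\}$, $V$ and an arbitrary set of lines through $0$. Then $\mathcal K_S=\{\emptyset\}\cup\{W\cap M_S:W\in\Xi\}$ is a cone system. Hence $\mathcal C3$ has $2^{2^{\aleph_0}}$ congruences. By [W], at most $2^{\aleph_0}$ of them are kernels of homomorphisms into powers of $\mathbb R$.

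## 4. Subdirectly irreducible algebras

The *periods* of a cone $K\subseteq M_S$ form the cone
$$\Pi=\{v\in M_S:\ x+v\in K\iff x\in K\ \text{ for all }x\in M_S\}.$$
If $v\in M_S$ and $K$ is the restriction of an $\mathbb Rv$-invariant cone, then $v\in\Pi$.

Call $K$ *critical* if it has one of the following types.

- **Type I.** $0\in K$, and there is $w\in M_S\setminus K$ with $-w\in K$ such that every $x\in K$ satisfies $x+\mathbb Rw\subseteq K$ or $x\in\Pi-\mathbb R_{\ge0}w$.
- **Type II.** $0\in K$, and there is $w\in M_S\setminus K$ with $(K\setminus\Pi)+w\subseteq K$.
- **Type III.** $0\notin K$, and there is a nonempty finite $U\subseteq K$ such that $v\in M_S$ and $v+U\subseteq K$ imply $v\in K\cup\Pi$.

In the plane, examples of the three types are a half-plane with its boundary, the origin, and the nonnegative quadrant with the origin removed.

Theorem B asserts that $\mathcal CA/\theta$ is subdirectly irreducible exactly when $\theta=\theta_K$ for a critical cone $K$.

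**Lemma 4.1.** *Let $E\subseteq M_S$ be a closed cone with $0\in E$, and let $w\in M_S\setminus E$. Then some closed critical cone in $M_S$ or $M_{S\vee w}$ contains $E$ and omits $w$.*

*Proof.* Suppose first that some closed cone in $M_{S\vee w}$ contains $E\cup\{-w\}$ and omits $w$. By Zorn's lemma take a maximal such cone $K$. If $x\in K$ and $x+\mathbb Rw\not\subseteq K$, there is an exit point $y=x+tw$ with $t\ge0$. By Lemma 2.2 and maximality, $N_{-w}T_yK$ restricts to $K$. Hence $y\in\Pi$, and $K$ has type I.

Otherwise take a closed cone $K\supseteq E$ in $M_S$ that is maximal subject to omitting $w$. Let $x\in K$ with $x+w\notin K$. By Lemma 2.2 and our assumption, $K$ has no exit point in direction $w$. Hence $x+tw\notin K$ for all $t>0$. So $T_xK$ omits $w$, and by maximality it restricts to $K$. Thus $x\in\Pi$, and $K$ has type II. ∎

*Proof of Theorem B.* We first show that every congruence $\theta$ is an intersection of congruences $\theta_K$ with $K$ critical. This gives the forward implication.

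Suppose $p\not\le_\theta X$. We need a closed critical cone $K$ with $p\not\le_{\theta_K}X$. If (1) fails at some $z\in X$, Lemma 4.1 provides one.

Otherwise, put $S=\operatorname{supp}p$ and $U=X-p$. Take a maximal closed cone $K\subseteq M_S$ containing $U$ and omitting $0$. For $v\in K^\sharp\setminus K$, the cone $T_vK$ contains $K$ and omits $0$, so it restricts to $K$. Hence $K^\sharp\subseteq K\cup\Pi$.

If $K$ has type III, we are done. If not, some $v\in M_S\setminus K^\sharp$ satisfies $v+U\subseteq K$. Apply Lemma 4.1 to $K^\sharp$ and $v$, and use the chart $x\mapsto x-p+v$.

Conversely, let $K\subseteq M_S$ be critical. Put $U=\{0\}$ in types I and II, and $w=0$ in type III. Fix $z\in\Delta$ with support $S$. Rescale so that $X=z+U$ and $p=z+w$ lie in $\Delta$, with $\operatorname{supp}p=S$ in type I. The chart preimages of $K$ are the sets
$$C_v=\{x\in\Delta:x-z+v\in K\},\qquad v\in M_S .$$
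The set $C_0$ shows that $p\not\le_{\theta_K}X$.

It suffices to prove that $\theta\supseteq\theta_K$ and $p\not\le_\theta X$ imply $\theta=\theta_K$. Put $C=\{x:x\le_\theta X\}$. We show that $C=C_0$. Then $K=T_zC$ is $\theta$-closed, so $\theta\subseteq\theta_K$, as required.

If $X\subseteq C_v$, then $v\in K\cup\Pi$, and so $C_0\subseteq C_v$. Hence $C_0\subseteq C$.

Now let $x\in C$. Then $p\not\le_\theta X\cup\{x\}$, so some $C_v$ contains $X\cup\{x\}$ and omits $p$. In types II and III this forces $v\in\Pi$, and hence $x\in C_0$.

In type I, Corollary 3.1 allows us to replace $p$ by $z+\eta w$ for any $0<\eta\le1$. The resulting $v$ satisfies $v\in K$ and $v+\eta w\notin K$. Thus $v\in\Pi-sw$ for some $0\le s<\eta$, which gives $x-z-sw\in K$. A cone of type I meets every line parallel to $w$ in a topologically closed set. Letting $\eta\to0$ gives $x\in C_0$. ∎

**Remark 4.2.** Arbitrary convex cones are inherent in the problem. Let $|A|=d+2$ and identify $V$ with $\mathbb R^d\times\mathbb R$. For every cone $D\subseteq\mathbb R^d\setminus\{0\}$, the cone $K=(D\times\mathbb R)\cup\{0\}$ has type II. The proof above recovers $K$ from $\theta_K$. So distinct cones $D$ give distinct completely meet-irreducible congruences.

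## 5. Deciding the word problem

Let $A$ be finite. A *rule* is a pair $(p,X)$, read as $p\le X$.

An instance of the word problem can be rewritten with rules in polynomial time. Introduce a generator for every subterm. Express $a=b\oplus c$ by $a\le\{b,c\}$, $b\le\{a\}$ and $c\le\{a\}$. Express $a=b+_tc$, and each equation between generators, by two opposite rules.

It thus suffices to decide $p_0\le_\theta X_0$, where $\theta$ is generated by a finite set $R$ of rules. For this $\theta$, a cone $K$ is closed exactly when
$$gX\subseteq K\ \Rightarrow\ g(p)\in K\qquad\text{for all }(p,X)\in R\text{ and all charts }g.$$

Let $\Gamma\subseteq V$ consist of all differences $x-z$, where $x,z\in X\cup\{p\}$ for some $(p,X)\in R\cup\{(p_0,X_0)\}$. This set is finite and symmetric, and it contains $0$. The *trace* of a cone $K$ is $K\cap\Gamma$. By (1), only the traces of closed cones matter. We shall characterise these traces recursively.

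A set $\tau\subseteq M_S$ *obeys $R$ at $S$* if
$$X-z\subseteq\tau\ \Rightarrow\ p-z\in\tau\tag{3}$$
for all $(p,X)\in R$ and all $z\in X\cup\{p\}$ with $\operatorname{supp}z\subseteq S$. This condition depends only on $\tau\cap\Gamma$. Every closed cone in $M_S$ obeys $R$ at $S$. The next lemma is a partial converse.

**Lemma 5.1.** *Suppose that $K\subseteq M_S$ obeys $R$ at $S$ and has one of the following forms. Then $K$ is a closed cone.*

1. *$K=D\cup\{x\in W:f(x)\ge0\}$. Here $W\subseteq M_S$ is a subspace, $f$ is a linear functional on $W$ (possibly zero), and $D$ is a closed $W$-invariant cone omitting $0$.*
2. *$K=E\setminus(-E)$, where $E$ is a closed cone.*

*Proof.* (1) Since $D+W=D$, the set $K$ is a cone and $D\cap W=\emptyset$. Let $(p,X)\in R$, and let $g$ be a chart with ratio $t$ and $gX\subseteq K$. If $gX\subseteq D$, then $g(p)\in D$.

Otherwise, among the $q\in X$ with $g(q)\in W$, choose one minimising $f(g(q))$. Then
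$$t(X-q)=gX-g(q)\subseteq K.$$
Since $\pm g(q)\in M_S$, formula (2) gives $\operatorname{supp}q\subseteq S$. By (3), $p-q\in K$. Hence $g(p)=g(q)+t(p-q)\in K$.

(2) If $0\notin E$, then $K=E$. Otherwise $L=E\cap(-E)$ is a subspace, and $K=E\setminus L$ is an $L$-invariant cone.

Let $(p,X)\in R$ and $gX\subseteq K$. Then $g(p)\in E$. If $g(p)\in L$, then $\operatorname{supp}p\subseteq S$ and $X-p\subseteq K$. Now (3) gives $0\in K$, a contradiction. ∎

A *flat* is a subspace spanned by a subset of $\Gamma$. Consider triples $(S,L,\tau)$, where $L\subseteq M_S$ is a flat and $\tau\subseteq\Gamma\cap M_S$. Such a triple is *realisable* if $\tau$ is the trace of a closed $L$-invariant cone in $M_S$.

Let $w\in(\Gamma\cap M_S)\setminus(\tau\cup L)$. A *witness for $w$* consists of a realisable triple $(S',W,\sigma)$ and a set $\tau'$ with
$$S'\supseteq S,\qquad W\supsetneq L,\qquad \tau\setminus L\subseteq\tau',\qquad w\notin\tau',$$
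such that one of the following holds.

- **(W1)** $\tau'=\sigma$.
- **(W2)** $0\notin\sigma$, the set $\tau'$ obeys $R$ at $S'$, and $\tau'=\sigma\cup\{x\in\Gamma\cap W:f(x)\ge0\}$ for a linear functional $f$ on $W$ vanishing on $L$.

**Proposition 5.2.** *If $(S,L,\tau)$ is realisable, then:*

- (a) *$\tau$ obeys $R$ at $S$, and $\tau\cap L$ is either empty or all of $\Gamma\cap L$;*
- (b) *every $w\in(\Gamma\cap M_S)\setminus(\tau\cup L)$ has a witness.*

*The converse holds if $\tau\cap(-\tau)\subseteq L$.*

*Proof.* Let $K$ realise the triple. Condition (a) is clear. Fix $w$ as in (b). For $q\in\tau\setminus L$ put
$$t(q)=\sup\{t\ge0:q+tw\in K\}.$$

*Case 1: $t(q)=\infty$ for all $q$.* The closed cone $T_wK$ contains $\tau\setminus L$, omits $w$, and is invariant under $L+\mathbb Rw$. This gives (W1).

*Case 2: $t(q)=0$ for some $q$.* The closed cone $T_qK$ contains $K$, omits $w$, and is invariant under $L+\mathbb Rq$. This also gives (W1).

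*Case 3: $0<t(q)<\infty$ for some $q$.* Then $K$ has an exit point in direction $w$. By Lemma 2.2, there is a closed cone $K'\subseteq M_{S'}$, for some $S'\supseteq S$, that contains $K\cup L\cup\{-w\}$ and omits $w$. Choose such a pair $(S',K')$ with $L'=K'\cap(-K')$ of maximal dimension. Put
$$D=T_wK'=\{x:x+\mathbb Rw\subseteq K'\}.$$
This is a closed cone in $M_{S'}$. It omits $0$ and is invariant under $L'+\mathbb Rw$.

For $x\in K'\setminus D$ there is an exit point $y=x+tw$ with $t\ge0$. The closed cone $N_{-w}T_yK'$ contains $K'\cup\mathbb Ry$ and omits $w$. Maximality gives $y\in L'$. Therefore
$$K'=D\cup(L'-\mathbb R_{\ge0}w).$$
Let $W$ be the span of $\Gamma\cap(L'+\mathbb Rw)$. It contains $L$ and $w$, so $W\supsetneq L$. We obtain (W2) with $\sigma=D\cap\Gamma$, $\tau'=K'\cap\Gamma$, and $f(\ell-tw)=t$ for $\ell\in L'$.

For the converse, assume (a), (b) and $\tau\cap(-\tau)\subseteq L$. Each witness set $\tau'$ is the trace of a closed $L$-invariant cone $K_w$. In case (W2) this follows from Lemma 5.1(1). Put
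$$E=M_S\cap\bigcap_wK_w .$$
This cone is closed and $L$-invariant, and its trace agrees with $\tau$ outside $L$.

If $0\in\tau$, then $E\cup L$ has trace $\tau$. It either equals $E$ or is closed by Lemma 5.1(1) with $f=0$.

If $0\notin\tau$, then $\tau\cap L=\emptyset$ and hence $\tau\cap(-\tau)=\emptyset$. So $E\setminus(-E)$ has trace $\tau$. It is closed by Lemma 5.1(2).

In both cases the cone is $L$-invariant. ∎

### Polynomial space

Replacing $L$ by $L+\operatorname{span}(\tau\cap(-\tau))$ does not affect realisability. Proposition 5.2 therefore gives the following alternating test for realisability.

1. Make this replacement and check (a).
2. Choose $w$ as in (b) universally. Accept if there is no such $w$.
3. Choose $S',W,\sigma,\tau'$ existentially, and check all witness conditions except realisability.
4. Continue with $(S',W,\sigma)$.

All choices are described by subsets of $A$ or $\Gamma$. The existence of $f$ in (W2) is a rational linear feasibility problem. The dimension of the flat increases in every round, so there are at most $|A|$ rounds.

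The test thus runs in alternating polynomial time, which equals PSPACE [CKS]. By (1), $p_0\not\le_\theta X_0$ holds exactly when some realisable triple $(\operatorname{supp}z,\{0\},\tau)$, with $z\in X_0\cup\{p_0\}$, satisfies $X_0-z\subseteq\tau$ and $p_0-z\notin\tau$. Hence the word problem is in PSPACE.

### A fixed number of generators

Fix $|A|$. There are polynomially many flats $W$. For each of them, the sets $H=\{x\in\Gamma\cap W:f(x)\ge0\}$ with $f|_L=0$ can be listed in polynomial time, since they are determined by the faces of a hyperplane arrangement in fixed dimension.

For $U\subseteq\Gamma\cap M_S$, let $c_{S,L}(U)$ be the trace of the least closed $L$-invariant cone in $M_S$ containing $U$. We compute it by downward induction on $\dim L$. Start with $\tau=U$ and repeat the first applicable step.

- If $\tau\cap(-\tau)\not\subseteq L$, return $c_{S,L'}(\tau)$, where $L'=L+\operatorname{span}(\tau\cap(-\tau))$.
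- If (a) fails, add a missing vector that it requires.
- If some $w$ as in (b) has no witness, add $w$.
- Otherwise return $\tau$.

A witness for a larger trace is also a witness for a smaller one. So the first part of Proposition 5.2 shows that every added vector belongs to $c_{S,L}(U)$. The second part shows that the returned set is the whole trace.

To search for witnesses, enumerate $S'$, $W$ and $H$. For (W1) it suffices to test $\sigma=c_{S',W}(\tau\setminus L)$.

For (W2), start with $\sigma=\tau\setminus W$. Until it stabilises, apply $c_{S',W}$ and add every vector outside $W$ that (3), at $S'$, requires for $\sigma\cup H$. The result is contained in every $\sigma$ that gives a witness for these $S',W,H$. It therefore gives a witness whenever one exists.

Each level makes polynomially many calls to higher levels, and the depth is bounded by $|A|$. Together with (1), this proves the polynomial-time assertion of Theorem C.

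## 6. PSPACE-hardness

Provability in the implicational fragment of intuitionistic propositional logic is PSPACE-complete [St]. This logic is sound for all Kripke models and complete for finite ones. We reduce provability to the word problem.

The countermodels below use Hahn orders over partially ordered sets [CHH]. Bova and Montagna use poset-indexed algebras for a similar purpose in a different variety [BM].

Let $\varphi$ be an implicational formula. Choose $A$ and $a_0\in A$ so that the basis $\{a-a_0:a\ne a_0\}$ of $V$ can be labelled as follows: one vector $e_\alpha$ for each subformula $\alpha$, and two further vectors $x_\chi,y_\chi$ for each subformula $\chi$ that is an implication.

Let $o$ be the barycentre of $\Delta$ and put $\kappa=1/(4|A|)$. Write $w\preceq U$ for the rule $(o+\kappa w,\ o+\kappa U)$. For each subformula $\chi=(\alpha\to\beta)$, abbreviate $x=x_\chi$ and $y=y_\chi$, and impose the rules
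$$\begin{array}{ll}
\text{(R1)}\ \ e_\beta\preceq\{0,2e_\alpha,2e_\chi\}, & \text{(R2)}\ \ x\preceq\{0,2e_\beta\},\\[2pt]
\text{(R3)}\ \ e_\chi\preceq\{0,2x\}, & \text{(R4)}\ \ e_\alpha\preceq\{0,-2x\},\\[2pt]
\text{(R5)}\ \ y\pm x\preceq\{0\}, & \text{(R6)}\ \ -y\preceq\{2x,-2x\}.
\end{array}$$
All points involved have full support, and the construction takes polynomial time. Let $\theta$ be the congruence generated by these rules. A cone $K\subseteq V=M_A$ is closed exactly when, for each rule $w\preceq U$,
$$v+U\subseteq K\ \Rightarrow\ v+w\in K\qquad\text{for all }v\in V.\tag{4}$$

By Corollary 3.1, the next proposition says that $\varphi$ is provable exactly when $o+\kappa e_\varphi\le_\theta\{o\}$. It therefore completes the proof of Theorem C.

**Proposition 6.1.** *The formula $\varphi$ is unprovable if and only if some closed cone in $V$ contains $0$ and omits $e_\varphi$.*

*Proof.* **From cones to Kripke models.** Take as worlds the closed cones containing $0$, ordered by inclusion. Let $K$ force an atom $\alpha$ when $e_\alpha\in K$. We show by induction that
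$$K\Vdash\chi\iff e_\chi\in K$$
for all subformulas $\chi$. Let $\chi=(\alpha\to\beta)$. If $e_\chi\in K$, then (R1) gives $K\Vdash\chi$.

Suppose $e_\chi\notin K$. By (R3), $x\notin K$. By (R5), $K$ contains the segment $[y-x,y+x]$.

If $y+tx\in K$ for all large $t$, then $y+\mathbb Rx\subseteq T_xK$. Applying (R6) to the closed cone $T_xK$, with $v=y$, gives $0\in T_xK$. This contradicts $x\notin K$.

Hence $K$ has an exit point in direction $x$. Lemma 2.2 gives a world $K'\supseteq K$ containing $-x$ and omitting $x$. By (R4) and (R2), $e_\alpha\in K'$ and $e_\beta\notin K'$. So $K\nVdash\chi$.

Thus a world omitting $e_\varphi$ refutes $\varphi$.

**From Kripke models to cones.** Let $\Lambda_0$ be a finite Kripke model refuting $\varphi$. Form a poset $\Lambda$ by adding, for each $\lambda\in\Lambda_0$, a new maximal element $\lambda'$. The elements strictly below $\lambda'$ are the $\mu\in\Lambda_0$ with $\mu\le\lambda$.

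A *leading entry* of $\xi\in\mathbb R^\Lambda$ is its value at a maximal element of its support. Write $\xi\ge_\lambda0$ if all leading entries at positions $\mu\ge\lambda$ are positive. Write $\xi>_\lambda0$ if, in addition, there is such an entry.

If $\xi\ge_\lambda0$ and $\zeta\ge_\lambda0$, then $\xi+\zeta\ge_\lambda0$, strictly if either inequality is strict. Indeed, the sum is positive at every maximal element $\mu\ge\lambda$ of the union of the two supports.

Define a linear map $V\to\mathbb R^\Lambda$ as follows. Here $\lambda\in\Lambda_0$ and $\chi=(\alpha\to\beta)$, and we use the same names for vectors and their images.

- For each subformula $\gamma$, put $e_\gamma(\lambda)=-1$ if $\lambda\nVdash\gamma$.
- Put $x_\chi(\lambda)=-1$ if $\lambda\Vdash\alpha$ and $\lambda\nVdash\beta$.
- Put $x_\chi(\lambda')=1$ if $\lambda\nVdash\alpha$.
- All other entries of these vectors are $0$, and $y_\chi=|x_\chi|$ pointwise.

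Let $K$ be the cone of all $v\in V$ with $v\ge_\lambda0$ for every $\lambda\in\Lambda$. It contains $0$ and omits $e_\varphi$. We show that it is closed.

Suppose (4) fails for a rule $w\preceq U$. Then $v+w$ has a negative leading entry at some $\lambda$. Adding $-(v+w)>_\lambda0$ to $v+u\ge_\lambda0$ gives
$$u-w>_\lambda0\qquad\text{for all }u\in U.\tag{5}$$
For (R1)–(R4), taking $u=0$ gives $-w>_\lambda0$. In each of these four cases we contradict (5) by finding a negative leading entry of some $u-w$ at a position $\ge\lambda$.

- **(R1).** Here $\lambda\in\Lambda_0$ and $\lambda\nVdash\beta$. So $\lambda\nVdash\gamma$ for some $\gamma\in\{\alpha,\chi\}$. Choose $\mu\in\Lambda_0$, $\mu\ge\lambda$, maximal among the worlds that fail to force at least one of $\alpha,\chi$, and let $\gamma$ be one that it fails to force. All higher worlds force $\alpha$, $\chi$ and $\beta$. So $2e_\gamma-e_\beta$ has a negative leading entry at $\mu$.

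- **(R2).** The vector $x$ has a leading entry $-1$ at some $\mu\ge\lambda$. Thus $\mu\Vdash\alpha$ and $\mu\nVdash\beta$. All higher worlds force $\alpha$ and have $x=0$, so they force $\beta$. Hence $2e_\beta-x$ has leading entry $-1$ at $\mu$.

- **(R3).** Choose $\mu\in\Lambda_0$, $\mu\ge\lambda$, maximal with $\mu\nVdash\chi$. Then $\mu\Vdash\alpha$ and $\mu\nVdash\beta$. All higher worlds force both formulas, so $x$ vanishes above $\mu$ in $\Lambda$. Hence $2x-e_\chi$ has leading entry $-1$ at $\mu$.

- **(R4).** Here $\lambda\in\Lambda_0$ and $\lambda\nVdash\alpha$. So $-2x-e_\alpha$ has leading entry $-2$ at $\lambda'$.

The rules (R5) hold because $y\pm x$ is pointwise nonnegative and so lies in $K$.

For (R6), condition (5) implies that $x$ has a leading entry at some $\mu\ge\lambda$. Then one of $2x+|x|$ and $-2x+|x|$ has a negative leading entry at $\mu$. This again contradicts (5). ∎

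## 7. The ten varieties

Let $\mathbf R$ be the real line with $\oplus=\max$. Let $\mathbf G$ consist of the affine subspaces of $\mathbb R$: the empty set $\bot$, the points, and the whole line $\top$. Its operations are Minkowski combination and affine hull of the union. It is a convex semilattice with subalgebras
$$\mathbf F=\mathbf G\setminus\{\bot\},\qquad \mathbf B=\{\bot,0,\top\},\qquad \mathbf J=\{0,\top\},\qquad \mathbf D=\{\bot,0\}.$$

Take $A$ to be a countably infinite set of variables. Every identity is equivalent to finitely many inequalities $p\le X$. Put
$$X_p=\{q\in X:\operatorname{supp}q\subseteq\operatorname{supp}p\}.$$
The support of a set of points means the union of their supports.

| Algebra | $p\le X$ is valid exactly when | Pattern in a cone $K\subseteq M_S$ |
|---|---|---|
| $\mathbf R$ | $p\in\operatorname{co}X$ | $-w\in K$, $\ w\in M_S\setminus K$ |
| $\mathbf G$ | $p\in\operatorname{aff}X_p$ | $0\in K$, $\ \pm w\in M_S\setminus K$, $\ k+\mathbb Rw\subseteq K$ |
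| $\mathbf F$ | $p\in\operatorname{aff}X$ | $0\in K$, $\ \pm w\in M_S\setminus K$ |
| $\mathbf B$ | $\operatorname{supp}p\subseteq\operatorname{supp}X_p$ | $0\in K$, $\ w\in M_S\setminus K$, $\ k+\mathbb R_{\ge0}w\subseteq K$ |
| $\mathbf J$ | $\operatorname{supp}p\subseteq\operatorname{supp}X$ | $0\in K$, $\ w\in M_S\setminus K$ |
| $\mathbf D$ | $X_p\ne\emptyset$ | $0\notin K$, $\ k\in K$ |

We first verify the middle column. Each condition is sufficient by direct evaluation. If a condition fails, choose an affine function $h$ on $\Delta$ as follows.

- For $\mathbf R$, take $h(p)>0$ and $h<0$ on $X$.
- For $\mathbf G$ and $\mathbf F$, take $h(p)=1$ and $h=0$ on $X_p$ and $X$, respectively.
- For $\mathbf B$ and $\mathbf J$, take the coordinate of a variable that violates the inclusion.
- For $\mathbf D$, take $h=0$.

In rows $\mathbf G,\mathbf B,\mathbf D$, assign $\bot$ to the variables outside $\operatorname{supp}p$. Assign $h(a)$ to every remaining variable $a$, reading $1$ as $\top$ in rows $\mathbf B$ and $\mathbf J$. This assignment refutes the inequality.

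Now let $\mathcal V$ be a variety, and let $\theta$ be the congruence of $\mathcal CA$ formed by its identities. Say that a row *occurs* if its pattern appears in some $\theta$-closed cone.

**Lemma 7.1.** *If a row occurs, then its algebra belongs to $\mathcal V$.*

*Proof.* Suppose that $(p,X)$ violates the condition of the row, and choose $h$ as above. For each variable $a$ involved, put $\psi(a)=h(a)w$, read as $0$ in row $\mathbf D$. In rows $\mathbf G,\mathbf B,\mathbf D$, add $k$ to $\psi(a)$ when $a\notin\operatorname{supp}p$. Extend $\psi$ affinely.

Then $\psi$ takes values in $M_S$, with $\psi X\subseteq K$ and $\psi(p)\notin K$. Take $z\in\Delta$ with support $S$ and a small $\varepsilon>0$. The substitution $a\mapsto z+\varepsilon\psi(a)$ refutes $p\le X$ in $\mathcal CA/\theta$. Hence every inequality valid in $\mathcal V$ is valid in the algebra of the row. ∎

**Lemma 7.2.** *If $(p,X)$ satisfies the conditions of all occurring rows, then $p\le_\theta X$.*

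*Proof.* This is clear if $\mathbf R$ occurs, so assume that it does not. By Lemma 2.2, no closed cone has an exit point. Consequently:

> $(\dagger)$ If a closed cone in $M_S$ contains a nondegenerate segment of a line $\ell$, then it contains the relative interior of $\ell\cap M_S$.

Suppose that (1) fails at $z=p\notin X$. Then a closed cone $K\subseteq M_{\operatorname{supp}p}$ contains $X-p$ and omits $0$. So $\mathbf D$ occurs, and there is $q\in X_p$. The line $\mathbb R(q-p)$ lies in the ambient cone. Now $(\dagger)$ gives $0\in K$, a contradiction.

Suppose instead that (1) fails at $z=q\in X$. Then a closed cone $K\subseteq M_S$, where $S=\operatorname{supp}q$, contains $X-q$ and omits $w=p-q$. So $\mathbf J$ occurs, and $\operatorname{supp}p\subseteq\operatorname{supp}X$.

Let $b$ be the barycentre of $X$, and put $k=b-q\in K$. The cone $T_kK$ contains $\operatorname{aff}X-q$, and its ambient cone contains $\pm w$. If it omitted $w$, it would also omit $-w$, since $\mathbf R$ does not occur. Then $\mathbf F$ would occur, giving $p\in\operatorname{aff}X$ and hence $w\in T_kK$ after all.

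Thus $w\in T_kK$, and $(\dagger)$ gives $k+\mathbb R_{\ge0}w\subseteq K$. So $\mathbf B$ occurs. Therefore $X_p$ is nonempty, and its barycentre $b'$ has the same support as $p$.

Put $k'=b'-q\in K$. The cone $T_{k'}K$ contains $K$ and $\operatorname{aff}X_p-q$. Its ambient cone contains $\pm w$, so by $(\dagger)$ it contains $k+\mathbb Rw$. If it omitted $w$, then $\mathbf G$ would occur, giving $p\in\operatorname{aff}X_p$ and hence $w\in T_{k'}K$ after all.

Thus $w\in T_{k'}K$, and so $w-k'\in T_{k'}K$. This means that $K$ contains an initial part of the segment from $k'$ to $w$. Since $\operatorname{supp}b'\subseteq\operatorname{supp}p$, that segment extends beyond $w$ inside $M_S$. Now $(\dagger)$ gives $w\in K$, a contradiction. ∎

*Proof of Theorem D.* By Lemmas 7.1 and 7.2, every variety is generated by those of the six algebras that it contains. By the table, these algebras form a down-set of the poset generated by
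$$\mathbf J<\mathbf F,\qquad \mathbf J,\mathbf D<\mathbf B,\qquad \mathbf F,\mathbf B<\mathbf G<\mathbf R .$$

Let $a,b,c$ be variables, and put $m=\frac12a+\frac12b$, $r=\frac13a+\frac23b$ and $s=\frac12b+\frac12c$. Each inequality below fails in the indicated algebra and holds in every listed algebra that is not above or equal to it:
$$\begin{array}{lll}
\mathbf J:\ m\le\{a\}, & \mathbf D:\ a\le\{m,b\}, & \mathbf F:\ m\le\{r\},\\[2pt]
\mathbf B:\ m\le\{a,c,s\}, & \mathbf G:\ m\le\{r,c,s\}, & \mathbf R:\ m\le\{r,b\}.
\end{array}$$
Hence the variety generated by a down-set contains none of the other listed algebras. The lattice of varieties is therefore the distributive lattice of down-sets of this poset.

It has ten elements: the trivial variety and the varieties generated by
$$\mathbf J,\quad \mathbf D,\quad \{\mathbf J,\mathbf D\},\quad \mathbf B,\quad \mathbf F,\quad \{\mathbf F,\mathbf D\},\quad \{\mathbf F,\mathbf B\},\quad \mathbf G,\quad \mathbf R .\qquad∎$$

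The five subvarieties of the variety generated by $\mathbf B$ are those of [MR].

## References

- **[BM]** S. Bova and F. Montagna, *The consequence relation in the logic of commutative GBL-algebras is PSPACE-complete*, Theoret. Comput. Sci. 410 (2009).
- **[BSV]** F. Bonchi, A. Sokolova and V. Vignudelli, *The theory of traces for systems with nondeterminism, probability, and termination*, Log. Methods Comput. Sci. 18 (2022); arXiv:1808.00923.
- **[CHH]** P. Conrad, J. Harvey and C. Holland, *The Hahn embedding theorem for abelian lattice-ordered groups*, Trans. Amer. Math. Soc. 108 (1963).
- **[CKS]** A. Chandra, D. Kozen and L. Stockmeyer, *Alternation*, J. ACM 28 (1981).
- **[JM]** D. Joó and K. Mincheva, *Prime congruences of idempotent semirings and a Nullstellensatz for tropical polynomials*, arXiv:1408.3817.
- **[MR]** R. McKenzie and A. Romanowska, *Varieties of ·-distributive bisemilattices*, Contributions to General Algebra (Klagenfurt, 1978), 1979.
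- **[St]** R. Statman, *Intuitionistic propositional logic is polynomial-space complete*, Theoret. Comput. Sci. 9 (1979).
- **[SW15]** A. Sokolova and H. Woracek, *Congruences of convex algebras*, J. Pure Appl. Algebra 219 (2015).
- **[SW25]** A. Sokolova and H. Woracek, *Cancellative convex semilattices*, CALCO 2025, LIPIcs 342, Article 12; arXiv:2507.11186.
- **[W]** H. Woracek, *Homomorphisms and subalgebras of free convex semilattices*, arXiv preprint, September 2026.
- **[ZG]** Y. Zhou and Z. Gao, *Equational theories of min-plus semirings*, arXiv:2611.03715.
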